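\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bbb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bbf}{\mathbf{f}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\WC}{\mathcal{W}_{\mathrm C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rate}{\psi_{n,M}^{\mathrm C}}
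\newcommand{\F}{\mathrm{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\par\medskip\noindent\textsc{\underline{#1}}\ }

\title{A short proof of the optimal rate for\\ convex aggregation of affine estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convex aggregation asks for an estimator that is nearly as accurate as the best convex combination of $M$ candidates. For affine candidates computed from the very data that determine the weights, Peng [arXiv:2609.07166] found the minimax rate and showed that Mallows' $C_p$ attains it. The upper bounds there rest on chaining, peeling, and uniform concentration over line segments. The lower bound rests on two packing constructions, one of which needs restricted isometries.

We give a short proof of this result at full strength. The upper bound of order $M/n$ follows from a maximal inequality for random concave functions, which is proved by one change of variables. The upper bound for large $M$ follows, independently, from one Maurey sampling and a union bound. A single product construction gives the lower bound in both regimes. The only results imported are the Hoeffding and Hanson--Wright inequalities, and they are applied at a fixed weight vector.
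\end{abstract}

\section{Introduction}\label{sec:intro}

Averaging several estimators is a standard alternative to choosing one of them. A common rule takes the weights that minimize the $C_p$ criterion of \citet{Mallows1973} over the simplex; econometricians call it Mallows model averaging \citep{Hansen2007}. This rule was recently shown to be minimax optimal for affine candidates. The purpose of this paper is to show that the reason is elementary.

\subsection{Motivation}

The minimax theory of aggregation goes back to \citet{Nemirovski2000} and \citet{Tsybakov2003}, who treated the candidates as fixed. For candidates that are affine functions of the observations, the problem of matching the best single candidate was studied by \citet{Leung2006} and \citet{Dalalyan2012} and settled by \citet{Bellec2018}. The problem of matching the best convex combination was settled by \citet[Theorems~1--3]{Peng2026}: the rate is the same as for fixed candidates, and $C_p$ achieves it.

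Peng's proof, the only one we know of, has three parts. For small $M$, the excess loss is bounded by the maximum of a quadratic process. That process is localized, its increments are estimated in an auxiliary seminorm, a mixed-tail chaining bound is applied, and the localization is removed by peeling. For large $M$, the resulting bound is applied to every segment between two points of a grid and combined with two Maurey arguments. The lower bound treats the two regimes separately, using two Varshamov--Gilbert bounds, a restricted isometry, and Fano's lemma.

There is an obstacle behind this machinery. Fixed candidates span a fixed subspace of dimension at most $M$, and the rate $M/n$ is obtained by projecting the noise onto it. Affine candidates span a subspace that depends on the noise. Moreover, the mean and the intercepts are unrestricted, so a grid of weights at a fixed resolution does not suffice. We get around both problems by using the fact that the quadratic process has \emph{concave} sample paths.

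\subsection{Contributions}

We reprove all three parts under the original assumptions, in probability and in expectation.
\begin{enumerate}
\item We show that the maximum of a random concave function on a $d$-dimensional convex set is controlled by its exponential moments at single points, at the cost of a factor $2^d$ (Lemma~\ref{lem:max}). The proof takes a few lines. It replaces the localization, increment estimates, covering numbers, chaining, and peeling.
\item We obtain the large-$M$ bound by applying Maurey sampling once, to the process itself. No segments appear, and the small-$M$ bound is not used.
\item We prove the lower bound with one prior made of independent blocks. Each block is handled by the Cauchy--Schwarz inequality, so codes, restricted isometries, and Fano's lemma are not needed.
\end{enumerate}

\subsection{Other related work}

We keep two ideas from \citet{Peng2026} and prove what we need of them. One is the reduction to the process $Z$ in \eqref{eq:Z}, together with its expansion into a linear and a quadratic form. This develops the strong-convexity argument of \citet{Bellec2018}, who also bounded an exponential moment of a similar process at differences of vertices. The other is the pilot coordinate, which turns a fixed dictionary into rank-one linear estimators.

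Lemma~\ref{lem:max} has several relatives, although we have not seen the inequality itself. Shrinking a convex set toward an optimum and comparing volumes is the device of \citet{Blum1999} and \citet{Hazan2007} in online learning. Our weight $e^{-r}$ plays the role of the localized priors of \citet{Catoni2004}; see \citet{Mourtada2023} for their use in aggregation. That convexity upgrades pointwise control to uniform control is a familiar principle in asymptotics \citep{Hjort1993}.

Maurey sampling \citep{Pisier1981} is a standard tool in convex aggregation \citep{Lecue2013,Bellec2019}, and we use it in the form for quadratic functions found in \citet[Lemma~8.3]{Bellec2018}. Our lower bound is a many-valued version of the method of \citet{Assouad1983}, modelled on the independent-blocks prior for sparse means \citep{Johnstone2019}.

\subsection{Organization}

Section~\ref{sec:setup} fixes the model. Section~\ref{sec:convex} states the three bounds and explains how they are proved, and Section~\ref{sec:disc} comments on the scope of the method. The Appendix contains the complete proofs.

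\section{Problem setup}\label{sec:setup}

\subsection{Setup and notation}

The data are $\bY=\bbf+\bxi\in\R^n$, where $\bbf$ is unknown. The errors $\xi_1,\ldots,\xi_n$ are independent and satisfy
\begin{equation}\label{eq:noise}
\E\xi_i=0,\qquad \E\xi_i^2=\sigma^2>0,\qquad \E\exp\{\xi_i^2/(\kappa\sigma)^2\}\le2
\end{equation}
for some $\kappa\ge1$. The last condition says that $\|\xi_i\|_{\psi_2}\le\kappa\sigma$. We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_n^2\triangleq\|\cdot\|^2/n$. An estimator $\tilde\bbf$ has loss $L_n(\tilde\bbf,\bbf)\triangleq\|\tilde\bbf-\bbf\|_n^2$ and risk $R_n(\tilde\bbf,\bbf)\triangleq\E_{\bbf}L_n(\tilde\bbf,\bbf)$. Let $\mathcal F_n(F)\triangleq\{\bbf:\|\bbf\|_n\le F\}$.

A collection $\mathcal M$ consists of $M\ge2$ deterministic pairs $(\bA_j,\bbb_j)\in\R^{n\times n}\times\R^n$, which define the candidates $\hat\bbf_j\triangleq\bA_j\bY+\bbb_j$. For every $\bw\in\R^M$, put
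\[
\bA_{\bw}\triangleq\sum_{j=1}^Mw_j\bA_j,\qquad \bbb_{\bw}\triangleq\sum_{j=1}^Mw_j\bbb_j,\qquad \hat\bbf_{\bw}\triangleq\bA_{\bw}\bY+\bbb_{\bw}.
\]
All three are linear in $\bw$. The simplex $\WC$ is the convex hull of the canonical basis $\be_1,\ldots,\be_M$ of $\R^M$. The family of collections with $\max_j\|\bA_j\|_{\op}\le A$ is denoted by $\mathbb M_{M,A}$. Its subfamilies $\mathbb M_{M,A,B}$ and $\mathbb M^{(0)}_{M,A}$ are defined by $\max_j\|\bbb_j\|_n\le B$ and by $\bbb_1=\cdots=\bbb_M=\boldsymbol0$, respectively. The letter $C$ stands for universal constants.

\subsection{Definitions of minimax optimality}

The excess loss and the excess risk of $\tilde\bbf$ are
\[
\cE(\tilde\bbf)\triangleq L_n(\tilde\bbf,\bbf)-\min_{\bw\in\WC}L_n(\hat\bbf_{\bw},\bbf),\qquad
\bar\cE(\tilde\bbf)\triangleq R_n(\tilde\bbf,\bbf)-\min_{\bw\in\WC}R_n(\hat\bbf_{\bw},\bbf).
\]
An expected minimum is at most the minimum of the expectations, so
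\begin{equation}\label{eq:risk-loss}
\bar\cE(\tilde\bbf)\le\E_{\bbf}\,\cE(\tilde\bbf).
\end{equation}
A rate is minimax in probability (for $\cE$) or in expectation (for $\bar\cE$) if one procedure achieves it for all admissible means and collections, while for some collection no estimator improves on its order uniformly over the means. For fixed candidates, \citet{Tsybakov2003} found the rate
\begin{equation}\label{eq:rate}
\rate\triangleq\begin{cases}M/n,& M\le\sqrt n,\\[2pt] \sqrt{\log(1+M/\sqrt n)/n},& M>\sqrt n.\end{cases}
\end{equation}

\section{Convex aggregation}\label{sec:convex}

Theorems~\ref{th:lower}--\ref{th:large} below are Theorems~1--3 of \citet{Peng2026}, with the dependence of the constants made explicit.

\subsection{Lower bounds}

The rate \eqref{eq:rate} cannot be improved even when all intercepts vanish.

\begin{theorem}[Lower bound]\label{th:lower}
Let $\bxi\sim N(\boldsymbol0,\sigma^2\bI_n)$, $F>0$, and $A>1$. Put
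\[
\gamma\triangleq\min\{1/5,\ F^2/\sigma^2,\ (A^2-1)F^2/\sigma^2\},\qquad c_1\triangleq\gamma/2560 .
\]
There are $n_0,M_0$, depending only on $\gamma$, with the following property. If $n\ge n_0$, $M\ge M_0$, and $\log M\le n/32$, then some $\mathcal M\in\mathbb M^{(0)}_{M,A}$ satisfies both
\[
\inf_{\tilde\bbf}\sup_{\bbf\in\mathcal F_n(F)}\PP_{\bbf}\big[\cE(\tilde\bbf)\ge c_1\sigma^2\rate\big]\ge\frac1{20}
\qquad\text{and}\qquad
\inf_{\tilde\bbf}\sup_{\bbf\in\mathcal F_n(F)}\bar\cE(\tilde\bbf)\ge c_1\sigma^2\rate .
\]
\end{theorem}

As in Peng's proof, the constants depend on $F$ through $F/\sigma$. This cannot be avoided, since the zero estimator has loss at most $F^2$.

The proof hides one of $2^d$ vectors in each of $k$ orthogonal blocks. Any estimator misidentifies a fixed fraction of them on average, at a total cost of order $\sigma^2kd/n$. The two regimes of \eqref{eq:rate} correspond to $d=1$ and $d>1$.

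\subsection{Upper bounds}

Let $\hat\bw$ be any minimizer over $\WC$ of
\[
C_p(\bw)\triangleq\|\hat\bbf_{\bw}-\bY\|^2+2\sigma^2\tr(\bA_{\bw}).
\]
In this subsection the noise satisfies \eqref{eq:noise} and $A\ge1$. The first bound places no condition on the mean or the intercepts.

\begin{theorem}[Upper bound]\label{th:small}
For all $\bbf\in\R^n$, $\mathcal M\in\mathbb M_{M,A}$, and $x\ge0$,
\[
\PP_{\bbf}\Big[\cE(\hat\bbf_{\hat\bw})>C\kappa^4A^2\,\frac{\sigma^2(M+x)}n\Big]\le e^{-x},
\qquad
\bar\cE(\hat\bbf_{\hat\bw})\le\E_{\bbf}\,\cE(\hat\bbf_{\hat\bw})\le C\kappa^4A^2\,\frac{\sigma^2M}n .
\]
\end{theorem}

The argument runs as follows. The quantity $n\cE(\hat\bbf_{\hat\bw})$ is at most the maximum of the concave function
\begin{equation}\label{eq:Z}
Z(\bu)\triangleq2\bxi^\top\hat\bbf_{\bu}-2\sigma^2\tr(\bA_{\bu})-\|\hat\bbf_{\bu}\|^2,\qquad\bu\in\cD\triangleq\WC-\WC .
\end{equation}
At a fixed $\bu$, the value $Z(\bu)$ lies between $4/3$ and $2/3$ times its nonpositive mean, up to an error of order $\sigma^2$ with exponential tails. Concavity gives $Z(\bu)\le2Z((\bu+\bv)/2)-Z(\bv)$. We exponentiate this inequality and integrate over $\bv$. A change of variables then removes $\bu$ from the right-hand side, and its Jacobian is the only place where $M$ enters. The unknown mean of $Z$ drops out because $2\cdot\frac23=\frac43$.

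When the mean and the intercepts are bounded, the dependence on $M$ becomes logarithmic.

\begin{theorem}[Upper bound]\label{th:large}
Let $\bbf\in\mathcal F_n(F)$, $\mathcal M\in\mathbb M_{M,A,B}$, and $\Lambda^2\triangleq\sigma^2+F^2+B^2$. For all integers $1\le m\le M$ and all $x\ge0$,
\begin{equation}\label{eq:large-m}
\PP_{\bbf}\Big[\cE(\hat\bbf_{\hat\bw})>C\kappa^4A^2\Big\{\frac{\Lambda^2}m+\frac{\sigma^2m}n\log\frac{2eM}m+\frac{\sigma^2x}n\Big\}\Big]\le e^{-x}.
\end{equation}
If $M>\sqrt n$ and $\ell_M\triangleq\log(eM/\sqrt n)\le n$, then
\begin{gather}
\PP_{\bbf}\Big[\cE(\hat\bbf_{\hat\bw})>C\kappa^4A^2\Big\{\Lambda^2\sqrt{\ell_M/n}+\frac{\sigma^2x}n\Big\}\Big]\le e^{-x},\label{eq:large-prob}\\
\bar\cE(\hat\bbf_{\hat\bw})\le\E_{\bbf}\,\cE(\hat\bbf_{\hat\bw})\le C\kappa^4A^2\Lambda^2\sqrt{\ell_M/n}.\label{eq:large-risk}
\end{gather}
\end{theorem}

The proof uses the same process and the same pointwise estimate, with a sum over a Maurey grid in place of the integral.

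For $M>\sqrt n$ we have $\ell_M\le3\log(1+M/\sqrt n)$. Hence, for fixed $F,B,\sigma>0$ and $A>1$, and in the range of Theorem~\ref{th:lower}, the three theorems show that $\rate$ is the minimax rate over $\mathcal F_n(F)$ and $\mathbb M_{M,A,B}$. The aggregate $\hat\bbf_{\hat\bw}$ attains it in probability and in expectation.

\section{Discussion}\label{sec:disc}

The proof of Theorem~\ref{th:small} uses little about the simplex. It applies unchanged to the minimizer of $C_p$ over any compact convex set $\mathcal W$ of weights such that $\|\bA_{\bw}-\bA_{\bw'}\|_{\op}\le2A$ for all $\bw,\bw'\in\mathcal W$, with $1+\dim\mathcal W$ in place of $M$.

\citet{Peng2026} also has separate results on linear aggregation, for a truncated estimator under a stable-rank condition. We do not treat those here. With unrestricted weights the operator norms are unbounded, so Lemma~\ref{lem:point} does not apply as it stands.

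\appendix
\section*{Appendix}

\section{Proof of Theorem~\ref{th:lower}}

Dividing $\bY$, $\bbf$, and $F$ by $\sigma$, we may assume that $\sigma=1$.

\step{Step 1: Number and size of the blocks.}
Take $n_0\ge128$ and $M_0\ge4$, and set
\[
d=\big\lceil\log_2(1+M/\sqrt n)\big\rceil,\qquad q=2^d,\qquad k=\Big\lfloor\tfrac14\min\{M,\sqrt{n/d}\}\Big\rfloor .
\]
Since $d\le2+\log_2M\le n/16$, the minimum is at least $4$. Hence $k\ge\frac18\min\{M,\sqrt{n/d}\}$, and
\begin{equation}\label{eq:kd}
kq\le2k+\frac{2kM}{\sqrt n}\le M,\qquad kd\le k^2d\le\frac n{16},\qquad kd\ge\frac{n\rate}8 .
\end{equation}
For the last inequality, note that if $M\le\sqrt n$, then $d=1$ and the minimum is $M$. Otherwise the minimum is $\sqrt{n/d}$, and $d\ge\log(1+M/\sqrt n)$.

\step{Step 2: Candidates and means.}
By \eqref{eq:kd}, we can choose a unit vector $\bz\in\R^n$ and mutually orthogonal $d$-dimensional subspaces $\mathcal H_1,\ldots,\mathcal H_k$ of $\bz^\perp$. In the unit ball of $\mathcal H_\ell$, choose $\bv_{\ell1},\ldots,\bv_{\ell q}$ at mutual distances at least $1/2$. They can be picked one after another, because fewer than $2^d$ balls of radius $1/2$ have too little volume to cover the unit ball.

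Let $\delta=\sqrt{\gamma d}$ and $\tau=F\sqrt{n/2}$. For $\ell\le k$, $j\le q$, and $J\in\{1,\ldots,q\}^k$, define
\[
\bA_{\ell j}=\Big(\bz+\frac{k\delta}\tau\bv_{\ell j}\Big)\bz^\top,\qquad
\bbf_J=\tau\bz+\delta\sum_{\ell=1}^k\bv_{\ell J_\ell}.
\]
Let $\mathcal M$ consist of these $kq\le M$ matrices, repeated as needed, with zero intercepts. By \eqref{eq:kd}, $(k\delta/\tau)^2\le\gamma/F^2\le\min\{1,A^2-1\}$. Therefore $\|\bA_{\ell j}\|_{\op}\le A$ and $\|\bbf_J\|^2\le2\tau^2=nF^2$.

When $\bbf=\bbf_J$, the convex combination $k^{-1}\sum_\ell\bA_{\ell J_\ell}\bY$ equals $(1+\xi_0/\tau)\bbf_J$, where $\xi_0=\bz^\top\bxi\sim N(0,1)$. Thus
\begin{equation}\label{eq:oracle}
\min_{\bw\in\WC}\|\hat\bbf_{\bw}-\bbf_J\|^2\le2\xi_0^2,\qquad
\min_{\bw\in\WC}\E_{\bbf_J}\|\hat\bbf_{\bw}-\bbf_J\|^2\le2 .
\end{equation}

\step{Step 3: Testing in one block.}
Draw $J$ uniformly and independently of $\bxi$, and let $\bY=\bbf_J+\bxi$. Given an estimator $\tilde\bbf$, let $\hat J_\ell$ be the first index $j$ for which $\delta\bv_{\ell j}$ is nearest to the projection of $\tilde\bbf$ onto $\mathcal H_\ell$. If $\hat J_\ell\ne J_\ell$, that projection is at distance at least $\delta/4$ from $\delta\bv_{\ell J_\ell}$. Hence
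\begin{equation}\label{eq:errors}
\|\tilde\bbf-\bbf_J\|^2\ge\delta^2N/16,\qquad N\triangleq\#\{\ell:\hat J_\ell\ne J_\ell\}.
\end{equation}
Fix $\ell$ and condition on $(J_i)_{i\ne\ell}$. Let $\PP_0$ be the law of $\bY$ with the $\ell$th summand of $\bbf_J$ deleted, and let $p_j$ be the density with respect to $\PP_0$ of the law of $\bY$ given $J_\ell=j$. These laws are Gaussian shifts, so $\E_0p_j^2=\exp(\delta^2\|\bv_{\ell j}\|^2)\le e^{d/5}$. By the Cauchy--Schwarz inequality, the conditional probability that $\hat J_\ell=J_\ell$ is
\[
\frac1q\,\E_0\sum_{j=1}^qp_j\mathbf 1\{\hat J_\ell=j\}\le\frac1q\Big(\sum_{j=1}^q\E_0p_j^2\Big)^{1/2}\le\Big(\frac{e^{1/5}}2\Big)^{d/2}\le\frac45 .
\]
It follows that $\E N\ge k/5$. Since $N\le k$, also $\PP(N\ge k/10)\ge1/10$.

\step{Step 4: Conclusion.}
Put $s=\delta^2k/160$. By \eqref{eq:kd}, $s\ge2c_1n\rate$. Since $n\rate\ge\min\{M,\sqrt{n\log2}\}$, we may choose $n_0,M_0$ so that $s\ge80$. By Step~3, $\|\tilde\bbf-\bbf_J\|^2\ge s$ with probability at least $1/10$. By Markov's inequality, $\PP(2\xi_0^2>s/2)\le4/s\le1/20$. So \eqref{eq:oracle} gives $n\cE(\tilde\bbf)\ge s/2$ with probability at least $1/20$. Likewise, by \eqref{eq:oracle} and \eqref{eq:errors}, the average of $n\bar\cE(\tilde\bbf)$ over $J$ is at least $2s-2\ge s/2$. Bounding each average over $J$ by a maximum proves both claims. \qed

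\section{Proof of Theorem~\ref{th:small}}

\subsection{Preliminaries}

\begin{lemma}[Maximum of a random concave function]\label{lem:max}
Let $K$ be a compact convex set of dimension $d\ge1$, and let $X$ be a process on $K$ with continuous concave paths. Suppose that, for a constant $b$ and a deterministic continuous function $r:K\to\R$,
\[
\E e^{X(v)}\le b\,e^{-r(v)}\qquad\text{and}\qquad\E e^{-X(v)}\le b\,e^{2r(v)}\qquad\text{for all }v\in K.
\]
Then $\E\exp(\frac13\max_KX)\le2^db$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
For $u,v\in K$, concavity gives $X(u)\le2X(\frac{u+v}2)-X(v)$. By convexity of the exponential,
\[
e^{X(u)/3}\,e^{-r(v)}\le\tfrac23\,e^{X((u+v)/2)}+\tfrac13\,e^{-X(v)-3r(v)} .
\]
Integrate over $v\in K$ with respect to Lebesgue measure on the affine hull of $K$. The map $v\mapsto(u+v)/2$ sends $K$ into $K$ and has Jacobian $2^{-d}$, so
\[
e^{X(u)/3}\int_Ke^{-r}\le\tfrac23\,2^d\int_Ke^{X}+\tfrac13\int_Ke^{-X-3r}.
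\]
The right-hand side does not depend on $u$, and by Tonelli's theorem its expectation is at most $2^db\int_Ke^{-r}$. Maximize over $u$, take expectations, and divide by $\int_Ke^{-r}\in(0,\infty)$.
\end{proof}

To verify the hypothesis for $Z$, we use Hoeffding's inequality \citep[Theorem~2.6.3]{Vershynin2018} and the Hanson--Wright inequality \citep[Theorem~1.1]{Rudelson2013}. They state that under \eqref{eq:noise}, for a universal constant $C_0$, all deterministic $\bc\in\R^n$ and $\bS\in\R^{n\times n}$, and all $t\ge0$,
\begin{align}
\PP\big[|\bc^\top\bxi|>C_0\kappa\sigma\|\bc\|\sqrt t\,\big]&\le2e^{-t},\label{eq:hoeffding}\\
\PP\big[|\bxi^\top\bS\bxi-\sigma^2\tr(\bS)|>C_0\kappa^2\sigma^2(\|\bS\|_{\F}\sqrt t+\|\bS\|_{\op}t)\big]&\le2e^{-t}.\label{eq:hw}
\end{align}
Set $\beta\triangleq2(75C_0^2+8C_0)\kappa^4A^2\sigma^2$.

\begin{lemma}[Exponential moments at one point]\label{lem:point}
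Let $\mathcal M\in\mathbb M_{M,A}$ with $A\ge1$. Put $\rho(\bu)^2\triangleq\|\bA_{\bu}\bbf+\bbb_{\bu}\|^2+\sigma^2\|\bA_{\bu}\|_{\F}^2$ and $r(\bu)\triangleq2\rho(\bu)^2/(3\beta)$. For every $\bu\in\cD$,
\[
\E e^{Z(\bu)/\beta}\le5e^{-r(\bu)}\qquad\text{and}\qquad\E e^{-Z(\bu)/\beta}\le5e^{2r(\bu)} .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:point}]
Write $\rho=\rho(\bu)$ and $\ba=\bA_{\bu}\bbf+\bbb_{\bu}$. Substituting $\hat\bbf_{\bu}=\ba+\bA_{\bu}\bxi$ into \eqref{eq:Z} gives
\[
Z(\bu)+\rho^2=\bxi^\top\bS\bxi-\sigma^2\tr(\bS)+\bc^\top\bxi,\qquad
\bS=(2\bI_n-\bA_{\bu}^\top)\bA_{\bu},\quad\bc=2(\bI_n-\bA_{\bu}^\top)\ba .
\]
Since $\|\bA_{\bu}\|_{\op}\le2A$, we have $\sigma\|\bS\|_{\F}\le4A\rho$, $\|\bS\|_{\op}\le8A^2$, and $\|\bc\|\le6A\rho$. By \eqref{eq:hoeffding}, \eqref{eq:hw}, and the inequality $\rho y\le\rho^2/3+3y^2/4$, with probability at least $1-4e^{-t}$,
\[
|Z(\bu)+\rho^2|\le10C_0\kappa^2A\sigma\rho\sqrt t+8C_0\kappa^2A^2\sigma^2t\le\frac{\rho^2}3+\frac{\beta t}2 .
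\]
Thus $T=(|Z(\bu)+\rho^2|-\rho^2/3)/\beta$ satisfies $\PP(T>s)\le4e^{-2s}$ for $s\ge0$, and so $\E e^T\le1+\int_0^\infty4e^{-s}\,ds=5$. It remains to note that $Z(\bu)/\beta\le T-r(\bu)$ and $-Z(\bu)/\beta\le T+2r(\bu)$.
\end{proof}

\subsection{Proof of the main results in Theorem~\ref{th:small}}

\step{Step 1: Reduction to $Z$.}
Let $\bw\in\WC$ and $\bu=\hat\bw-\bw$. The function $t\mapsto C_p(\hat\bw-t\bu)$ on $[0,1]$ is minimized at $0$, so its derivative there is nonnegative. This means that $\langle\hat\bbf_{\hat\bw}-\bY,\hat\bbf_{\bu}\rangle\le-\sigma^2\tr(\bA_{\bu})$. Consequently,
\[
\|\hat\bbf_{\hat\bw}-\bbf\|^2-\|\hat\bbf_{\bw}-\bbf\|^2
=2\langle\hat\bbf_{\hat\bw}-\bY,\hat\bbf_{\bu}\rangle+2\bxi^\top\hat\bbf_{\bu}-\|\hat\bbf_{\bu}\|^2\le Z(\bu).
\]
This holds for every $\bw$ and every realization of $\bY$, so
\begin{equation}\label{eq:basic}
n\cE(\hat\bbf_{\hat\bw})\le\max_{\cD}Z .
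\end{equation}

\step{Step 2: The maximum of $Z$.}
The function $Z$ is a linear function minus the squared norm of a linear map, so it is continuous and concave. The set $\cD$ is compact and convex, of dimension $M-1$. By Lemma~\ref{lem:point}, we may apply Lemma~\ref{lem:max} to $X=Z/\beta$ with $b=5$. With \eqref{eq:basic}, this yields
\[
\E\exp\Big\{\frac{n\cE(\hat\bbf_{\hat\bw})}{3\beta}\Big\}\le5\cdot2^{M-1}\le e^{2M}.
\]
Markov's inequality gives $\PP[n\cE(\hat\bbf_{\hat\bw})>3\beta(2M+x)]\le e^{-x}$, and Jensen's inequality gives $\E\,\cE(\hat\bbf_{\hat\bw})\le6\beta M/n$. The bound on the excess risk follows from \eqref{eq:risk-loss}. \qed

\section{Proof of Theorem~\ref{th:large}}

\step{Step 1: Passing to a grid.}
Let $\mathcal G_m\subseteq\WC$ be the set of averages of $m$ canonical basis vectors, with repetitions allowed, and let $\cD_m=\mathcal G_m-\mathcal G_m\subseteq\cD$. Then $|\cD_m|\le\binom{M+m-1}m^2\le(2eM/m)^{2m}$. Put $H=\max_j\|\hat\bbf_j\|^2$.

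Fix $\bY$ and $\bu=\bw-\bw'$ with $\bw,\bw'\in\WC$. Draw indices $I_1,\ldots,I_m$ with law $\bw$ and $I_1',\ldots,I_m'$ with law $\bw'$, all independently, and write $\E_*$ for the expectation over them. The vector $\tilde\bu=m^{-1}\sum_{i}(\be_{I_i}-\be_{I_i'})$ lies in $\cD_m$ and has mean $\bu$. Also, $\hat\bbf_{\tilde\bu}$ is a sum of $2m$ independent vectors, each of squared norm at most $H/m^2$. The first two terms of \eqref{eq:Z} are linear in $\bu$, so
\[
\max_{\cD_m}Z\ge\E_*Z(\tilde\bu)=Z(\bu)-\E_*\|\hat\bbf_{\tilde\bu}-\hat\bbf_{\bu}\|^2\ge Z(\bu)-\frac{2H}m .
\]
Together with \eqref{eq:basic}, this gives
\begin{equation}\label{eq:grid}
n\cE(\hat\bbf_{\hat\bw})\le\max_{\cD_m}Z+\frac{2H}m .
\end{equation}

\step{Step 2: The union bound.}
We have $\|\hat\bbf_j\|\le A\|\bxi\|+(AF+B)\sqrt n$ for all $j$, so $H\le2A^2\{\|\bxi\|^2+2n(F^2+B^2)\}$. Lemma~\ref{lem:point} gives $\E\exp(\max_{\cD_m}Z/\beta)\le5|\cD_m|$, and \eqref{eq:noise} gives $\E\exp\{\|\bxi\|^2/(\kappa\sigma)^2\}\le2^n$. Let $t=x+\log2$. By Markov's inequality, each of the bounds
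\[
\max_{\cD_m}Z\le\beta\Big\{\log5+2m\log\frac{2eM}m+t\Big\},\qquad\|\bxi\|^2\le\kappa^2\sigma^2(n+t)
\]
fails with probability at most $e^{-x}/2$. Substituting them into \eqref{eq:grid}, and using $m\log(2eM/m)\ge1$ to absorb the additive constants, proves \eqref{eq:large-m}.

\step{Step 3: Balancing the two terms.}
Suppose that $M>\sqrt n$ and $\ell_M\le n$, and take $m=\lceil\sqrt{n/\ell_M}\,\rceil$. Since $1\le\ell_M\le n$, we have $m\le\lceil\sqrt n\,\rceil\le M$ and $m\le2\sqrt{n/\ell_M}$. Moreover, $\log(2eM/m)\le\ell_M+\log(2\sqrt{\ell_M})\le2\ell_M$. Therefore
\[
\frac1m+\frac mn\log\frac{2eM}m\le5\sqrt{\ell_M/n},
\]
and \eqref{eq:large-m} implies \eqref{eq:large-prob}. Integrating \eqref{eq:large-prob} over $x$, and using $\sigma^2/n\le\Lambda^2\sqrt{\ell_M/n}$ and \eqref{eq:risk-loss}, gives \eqref{eq:large-risk}. \qed

\end{document}
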